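\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Bl}{B\ell}
\newcommand{\qBl}{qB\ell}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\cma}{c_{\mathrm{Ma}}}
\newcommand{\ssm}{s_{\mathrm{SM}}}
\newcommand{\sma}{s_{\mathrm{Ma}}}
\newcommand{\Olog}{\Omega_{\log}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\qSym}{qSym}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\ord}{ord}

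\title{Characteristic cycles of hypersurfaces from the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Aluffi's theorem that the
quasi-symmetric blow-up of a hypersurface along its singularity subscheme
is, up to sign, its characteristic cycle, and therefore computes its
Chern-Schwartz-MacPherson class. The proof uses the chain rule, generic
smoothness, and basic properties of Segre classes. It applies to every
hypersurface, reduced or not, of a nonsingular variety over an
algebraically closed field of characteristic~$0$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a hypersurface in a nonsingular variety $M$, and let $Y$ be the
subscheme cut out locally by an equation $f$ of $X$ and its partial
derivatives. In \cite{Shadows}, Paolo Aluffi introduced the {\em
quasi-symmetric blow-up\/} $\qBl_YX$, which embeds in $\Pbb(T^*M)$ and
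determines a Segre class $\ssm(X,M)$. His main result (\cite{Shadows},
Theorems~3.2 and~4.7) expresses the characteristic cycle and the
Chern-Schwartz-MacPherson class of $X$ as
$$\Ch(X)=(-1)^{\dim X}[\qBl_YX]\quad,\qquad
\csm(X)=c(TM)\cap \ssm(X,M)\quad.$$
The ordinary blow-up plays the same role for the conormal cycle and the
Chern-Mather class. By definition, the first formula says that a certain
combination of local Euler obstructions takes the value $1$ at each point
$p$ of $X$. Can this number simply be computed? We show that it can: it is
the multiplicity of the nonsingular variety $M$ at $p$.

The proofs known to us are less direct. Over $\mathbb C$, the formula for
$\Ch(X)$ is reduced in \cite{Shadows} to Corollary~2.4 in the paper
\cite{PP} of Adam Parusi\'nski and Piotr Pragacz. That result combines the
computation of characteristic cycles in \cite{BMM} (see also \cite{LM}),
which belongs to the theory of $\mathcal D$-modules, with a transversality
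theorem for relative polar varieties. For other fields the reduction is to
\cite{Weighted}, which builds on \cite{Hyp} and hence on resolution of
singularities. One can also start from Ginzburg's formula for open
embeddings, proved with $\mathcal D$-modules in \cite{Gin} and with
constructible sheaves in \cite{SV} (cf.~the recent \cite{FKT}). Xia Liao
\cite{Liao} obtains formulas of this kind from MacPherson's graph
construction and a computation of Euler characteristics of Milnor fibers.
The extension to arbitrary subschemes in \cite{Emb} again relies on
\cite{PP}.

Our argument needs no $\mathcal D$-modules, constructible sheaves, Milnor
fibers, stratifications, or resolutions, and it does not use the
functoriality of $\Ch$ or of MacPherson's transformation. We write the
identity $df=\sum f_i\,dx_i$ on the normalized blow-up of the product of
the ideals of $p$ and $Y$. Restricting it to divisors shows that the
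components of $\qBl_YX$ are conormal spaces (Proposition~\ref{lagr}).
Taking its residue shows that the pull-back of $\qBl_YX$ contains the fiber
over $p$ exactly once (Proposition~\ref{once}). A two-line computation of
Segre classes then gives the value~$1$ (Proposition~\ref{value}).

Several ingredients have a history. The closest antecedent of
Proposition~\ref{once} is Proposition~2.2 in \cite{PP}, a similar equality
of multiplicities, also obtained from the chain rule on the blow-up of a
product of ideals. There the essential nonvanishing is quoted from a
transversality lemma of Henry and Merle, and the equality serves to rewrite
the result of \cite{BMM}. This use of the chain rule goes back to Bernard
Teissier's work on polar curves \cite{Tei}. The dimension count with which
we prove the nonvanishing is modeled on the study of limits of tangent
spaces by L\^e and Teissier \cite{LT}. Proposition~\ref{lagr} is an
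instance of Lagrangian specialization, and Lemmas~\ref{nash}
and~\ref{isotropic} are standard (\cite{Sab}, \cite{Ken}); we prove all
three. Segre classes of fibers are also used to evaluate constructible
functions in \cite{Liao}. What we believe to be new is the observation that
the equality of multiplicities, imposed over each closed point, already
implies the whole theorem.

In \S\ref{blowups} we derive what we need about $\qBl_YX$ from its
definition, including a quick proof that it is independent of $M$. The
characteristic cycle is computed in \S\ref{cycles}
(Theorem~\ref{main}), and the characteristic classes in \S\ref{classes}
(Theorem~\ref{chern} and Corollary~\ref{shadow}).


\section{The quasi-symmetric blow-up}\label{blowups}

\subsection{}
Schemes are of finite type over an algebraically closed field $k$ of
characteristic~$0$. Varieties are reduced and irreducible, and points are
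closed. Projective bundles parametrize lines, and $\cJ_{Y,X}$ is the ideal
sheaf of $Y$ in $X$.

For closed embeddings of arbitrary schemes $Y\subset X\subset M$, the
quasi-symmetric algebra is defined in \cite{Shadows} as
$$\qSym_{X\subset M}(\cJ_{Y,X}):=\Sym_{\cO_X}(\cJ_{Y,X})
\otimes_{\Sym_{\cO_M}(\cJ_{Y,M})}\Rees_{\cO_M}(\cJ_{Y,M})\quad.$$
It is a quotient of $\Sym_{\cO_X}(\cJ_{Y,X})$. By the universal property of
symmetric algebras, $\Sym_{\cO_X}(\cJ_{Y,X})$ is obtained from
$\Sym_{\cO_M}(\cJ_{Y,M})$ by killing the copies of $\cJ_{X,M}$ in degrees
$0$ and $1$. The tensor product is obtained by doing the same in the Rees
algebra. This gives the description found in \cite{Shadows}, Lemma~2.13:
\begin{equation}\label{graded}
\qSym_{X\subset M}(\cJ_{Y,X})=\cO_X\oplus\bigoplus_{d\ge 1}
\cJ_{Y,M}^d\big/\cJ_{X,M}\cJ_{Y,M}^{d-1}\quad.
\end{equation}

\subsection{}
The scheme $\qBl_YX$ is the $\Proj$ of the inverse limit of these algebras
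over all embeddings of $X$. Any one nonsingular ambient variety computes
the limit, for the following reason.

\begin{lemma}\label{indep}
Let $X\subset M$ and $X\subset M'$ be closed embeddings, with $M$
nonsingular. Then the surjection from $\Sym_{\cO_X}(\cJ_{Y,X})$ to
$\qSym_{X\subset M'}(\cJ_{Y,X})$ factors through
$\qSym_{X\subset M}(\cJ_{Y,X})$.
\end{lemma}

\begin{proof}
This is an inclusion of kernels, so we may fix a point of $X$ and a degree
$d\ge 1$. Let $K\subset I\subset R$ be the stalks of $\cJ_{X,M}\subset
\cJ_{Y,M}\subset\cO_M$, and define $K'\subset I'\subset R'$ similarly for
$M'$. Since $R$ is formally smooth over $k$, the map $R\to R/K=R'/K'$ lifts
to $R\to R'/{K'}^d$. The lift sends $K$ into $K'/{K'}^d$ and $I$ into
$I'/{K'}^d$. As ${K'}^d\subset K'{I'}^{d-1}$, it induces a map
$$I^d/KI^{d-1}\longrightarrow {I'}^d/K'{I'}^{d-1}\quad.$$
This map commutes with the two surjections from $\Sym^d(I/K)$, because each
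of them sends a monomial to the product of arbitrary lifts of its factors.
\end{proof}

The schemes $M'$ containing $M$ are cofinal among all ambient schemes (glue
any given one to $M$ along $X$), and by the lemma the inverse system is
constant on them. Hence $\qBl_YX$ is the $\Proj$ of \eqref{graded} whenever
$M$ is nonsingular.

\subsection{}\label{local}
From now on $M$ is a nonsingular variety of dimension $n\ge 1$, and $X$ is
the zero-scheme of a nonzero section $F$ of a line bundle $\cL$. We do not
assume that $X$ is reduced. The differential $dF:TM|_X\to\cL|_X$ has image
$\cJ_{Y,X}\otimes\cL$, where $Y$ is the {\em singularity subscheme.\/}
Twisting the degree $d$ part of an algebra by $\cL^{\otimes d}$ does not
change its $\Proj$, so $dF$ gives closed embeddings
$$\Bl_YX\subset Q:=\qBl_YX\subset \Pbb(T^*M)|_X\quad.$$
We write $\pi$ for the projection of $\Pbb(T^*M)$ and for its restrictions,
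and $h$ for $c_1(\cO(1))$.

Each point $p\in X$ has an affine neighborhood $U\subset M$ on which $X$ has
an equation $f$, and on which the ideal of $p$ is generated by functions
$x_1,\dots,x_n$ whose differentials trivialize $T^*U$. Write
$df=\sum f_i\,dx_i$. The ideal of $Y$ in $U$ is $(f,f_1,\dots,f_n)$, and
its blow-up is the closure
$$B\subset U\times\Pbb^n$$
of the graph of $(T_0:\dots:T_n)=(f:f_1:\dots:f_n)$. By \eqref{graded},
$Q|_U$ is defined in $B$ by $f=T_0=0$. The first equation is redundant,
since $fT_i=f_iT_0$ on $B$ for all $i$. Therefore
\begin{center}
{\em $Q|_U$ is the Cartier divisor $T_0=0$ in the variety $B$.}
\end{center}
In particular, $Q$ has pure dimension $n-1$. Its embedding in $\Pbb(T^*U)$
comes from identifying $(0:T_1:\dots:T_n)$ with $[\sum T_i\,dx_i]$. So over
$U$ the class $h$ is the restriction of the hyperplane class of $\Pbb^n$,
which we also call $h$.


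\section{The characteristic cycle, one point at a time}\label{cycles}

\subsection{}
We recall the definitions. Let $W\subset M$ be a closed subvariety, with
Nash blow-up $\nu:\widetilde W\to W$ and Nash tangent bundle
$\widetilde T\subset\nu^*TM$. Its local Euler obstruction and its
Chern-Mather class are
$$\Eu_W(p)=\int c(\widetilde T)\cap s(\nu^{-1}(p),\widetilde W)\quad,\qquad
\cma(W)=\nu_*\big(c(\widetilde T)\cap[\widetilde W]\big)\quad.$$
This is the usual algebraic definition of $\Eu_W$, due to
Gonz\'alez-Sprinberg and Verdier (\cite{GS}; \cite{Ful}, Example~4.2.9);
over $\mathbb C$ it agrees with the one in \cite{Mac}. The {\em conormal
space\/} $\Lambda_W\subset\Pbb(T^*M)$ is the closure of the projectivized
conormal bundle of the nonsingular part of $W$. For $W\ne M$ it is a
variety of dimension $n-1$.

The functions $\Eu_W$, for $W\subset X$, form a basis of the group of
constructible functions on $X$. The homomorphisms $\Ch$ and $c_*$ are
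defined on this basis by
$$\Ch(\Eu_W)=(-1)^{\dim W}[\Lambda_W]\quad,\qquad c_*(\Eu_W)=\cma(W)\quad,$$
and one sets $\Ch(X)=\Ch(\mathbf 1_X)$ and
$\csm(X)=c_*(\mathbf 1_X)\in A_*X$ (\cite{Mac}, \cite{Sab}, \cite{Ken}). If
$X$ is reduced, with components $X_i$, its conormal cycle is
$\sum[\Lambda_{X_i}]$, and $\cma(X)=\sum\cma(X_i)$.

\begin{theorem}[\cite{Shadows}, Theorems~3.1 and~3.2]\label{main}
Let $X$ be a hypersurface in $M$, with singularity subscheme $Y$.
\begin{enumerate}
\item[(a)] If $X$ is reduced, its conormal cycle is $[\Bl_YX]$.
\item[(b)] In all cases, $\Ch(X)=(-1)^{n-1}[\qBl_YX]$ as cycles in
$\Pbb(T^*M)$.
\end{enumerate}
\end{theorem}

Part (a) is immediate. The scheme $\Bl_YX$ is reduced, and it is the
closure of its part over the nonsingular locus $X\smallsetminus Y$, where
it is the section $[dF]$. The rest of this section proves part (b).

\subsection{}
We use the following facts from Fulton's book \cite{Ful}. Here $S$ is a
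closed subscheme of a variety $V$, and a Cartier divisor also stands for
the first Chern class of its line bundle.
\begin{enumerate}
\item[(F1)] If $g:V'\to V$ is a proper surjective morphism of varieties,
then $g_*s(g^{-1}S,V')=\deg(g)\,s(S,V)$, where $\deg(g)=0$ if
$\dim V'>\dim V$. If $g$ is flat, then $s(g^{-1}S,V')=g^*s(S,V)$
(Proposition~4.2).
\item[(F2)] We have $s(V,V)=[V]$. If $S$ is a Cartier divisor, then
$s(S,V)=(1+S)^{-1}\cap[S]$. If $p$ is a nonsingular point, then
$s(p,V)=[p]$ (\S\S4.2--4.3).
\item[(F3)] Cartier divisors $E$, $G$ on $V$ satisfy
$E\cdot[G]=G\cdot[E]$ in $A_*(|E|\cap|G|)$, and $g_*[g^*E]=[E]$ for $g$
proper and birational (Theorem~2.4, Proposition~2.3(c)).
\item[(F4)] If $N$ is a vector bundle of rank $r$, $g$ is the projection of
$\Pbb(N^\vee)$, and $h=c_1(\cO(1))$, then $g_*(h^i\cap g^*\alpha)=0$ for
$i<r-1$, and
$$g_*\big((1+h)^{-1}\cap g^*\alpha\big)=(-1)^{r-1}c(N)^{-1}\cap\alpha\quad.$$
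Up to dualizing, this is the definition of $c(N)$ (\S\S3.1--3.2).
\end{enumerate}

Let $V$ be a variety, proper over a neighborhood of $p\in M$, and endowed
with a line bundle with first Chern class $h$. Let $V_p$ be its
scheme-theoretic fiber over $p$. We set
$$\varepsilon_p(V):=\int (1+h)^{-1}\cap s(V_p,V)\quad,$$
and extend $\varepsilon_p$ to cycles by linearity. By (F1) and the
projection formula, $\varepsilon_p$ is preserved by proper push-forward of
cycles, provided that $h$ is pulled back from the target.

\begin{lemma}\label{nash}
If $W\subset M$ is a closed subvariety of codimension $r\ge 1$, then
\begin{align*}
\Eu_W(p)&=(-1)^{r-1}\varepsilon_p(\Lambda_W)\quad,\\
\cma(W)&=(-1)^{r-1}c(TM)\cap\pi_*\big((1+h)^{-1}\cap[\Lambda_W]\big)\quad.
\end{align*}
\end{lemma}

\begin{proof}
Let $N=\nu^*TM/\widetilde T$. The variety $\Pbb(N^\vee)$ is flat over
$\widetilde W$, and it maps properly and birationally onto $\Lambda_W$,
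compatibly with $\cO(1)$. For a closed subscheme $S\subset W$, (F1) and
(F4) give
$$\pi_*\big((1+h)^{-1}\cap s(\pi^{-1}S,\Lambda_W)\big)
=(-1)^{r-1}\nu_*\big(c(N)^{-1}\cap s(\nu^{-1}S,\widetilde W)\big)\quad.$$
Cap with $c(TM)$, use $c(\nu^*TM)\,c(N)^{-1}=c(\widetilde T)$, and take
$S=p$ or $S=W$. For $p\notin W$, both sides of the first formula vanish.
\end{proof}

Next, let $V$ be a nonsingular variety and let $D$ be any variety. In local
coordinates $z_i$ on $V$, a rational map
$\gamma:D\dashrightarrow\Pbb(T^*V)$ consists of a rational map to $V$ and a
covector $\sum u_i\,dz_i$, with $u_i\in k(D)$ not all zero. We call
$\gamma$ {\em isotropic\/} if $\sum u_i\,dz_i$ vanishes as a $1$-form on
$D$.

\begin{lemma}\label{isotropic}
Let $\gamma$ be isotropic, and let $W$ be the closure of the image of $D$
in $V$. Then the image of $\gamma$ lies in the conormal space of $W$ in
$V$. In particular, its dimension is less than $\dim V$.
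\end{lemma}

\begin{proof}
A general point of $D$ maps to a nonsingular point $z$ of $W$, and by
generic smoothness its tangent space maps onto $T_zW$. The hypothesis then
says that the covector annihilates $T_zW$.
\end{proof}

\subsection{}\label{setup}
Fix $p\in X$, with notation as in \S\ref{local}. Let $Z$ be the
normalization of the closure in $U\times\Pbb^{n-1}\times\Pbb^n$ of the
graph of
$$\big((x_1:\dots:x_n),\ (f:f_1:\dots:f_n)\big)\quad.$$
The maps $Z\to B\to U$ are proper and birational. There are two effective
Cartier divisors on $Z$ to consider: the fiber $E$ over $p$, and the
pull-back $\widetilde Q$ of $Q|_U$. The class of $\widetilde Q$ is $h$.

Let $D$ be a prime divisor of $Z$. Its local ring $\cO$ is a discrete
valuation ring; let $t$ be a uniformizer. Write the maps to $\Pbb^{n-1}$
and $\Pbb^n$ as
$$(y_1:\dots:y_n)\quad,\qquad (q:u_1:\dots:u_n)\quad,$$
with entries in $\cO$, and with one entry equal to $1$ in each list. Then
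$q$ is a local equation for $\widetilde Q$, and $x_i=ey_i$ for a local
equation $e$ of $E$. Since $qf_i=fu_i$, the chain rule reads
\begin{equation}\label{chain}
q\,\frac{df}f=\sum_i u_i\,dx_i\quad.
\end{equation}

Let $\Omega=\Omega^1_{\cO/k}$, and let $\Olog=\Omega+\cO\,dt/t$ be the
module of logarithmic forms. Both $Z$ and $D$ are nonsingular at a general
point of $D$, so $dt$ is part of a basis of $\Omega$. Hence the residue
$\omega+b\,dt/t\mapsto b|_D$ is a well-defined $\cO$-linear map
$\Olog\to k(D)$. We need two remarks.
\begin{itemize}
\item For a nonzero rational function $g$, the form $dg/g$ lies in $\Olog$
and has residue $\ord_D g$. (Write $g$ as a unit times a power of $t$.)
\item Every form in $t\,\Olog=t\,\Omega+\cO\,dt$ is regular, has residue
zero, and restricts to zero on $D$.
\end{itemize}

\begin{prop}\label{lagr}
Every irreducible component $\Lambda$ of $Q$ is the conormal space of a
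subvariety of $X$.
\end{prop}

\begin{proof}
Choose $p\in\pi(\Lambda)$, and a component $D$ of $\widetilde Q$ dominating
$\Lambda$. Then $t$ divides $q$, so the left-hand side of \eqref{chain}
lies in $t\,\Olog$. Thus $\sum u_i\,dx_i$ restricts to zero on $D$; that
is, $D\to\Pbb(T^*M)$ is isotropic. By Lemma~\ref{isotropic}, $\Lambda$ is
contained in the conormal space of $\pi(\Lambda)$. Both are varieties of
dimension $n-1$, so they coincide.
\end{proof}

\begin{prop}\label{once}
The divisors $\widetilde Q$ and $E$ have the same multiplicity along every
component $D$ of $E$.
\end{prop}

\begin{proof}
We must show that $w=q/e$ is a unit in $\cO$. Put $a=\sum u_iy_i$.
Substituting $x_i=ey_i$ in \eqref{chain} and dividing by $e$ gives
\begin{equation}\label{polar}
w\,\frac{df}f=a\,\frac{de}e+\sum_i u_i\,dy_i\quad.
\end{equation}
Both $f$ and $e$ vanish on $D$. So the residues of $df/f$ and $de/e$ are
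positive integers, and hence are nonzero in $k$.

The right-hand side of \eqref{polar} lies in $\Olog$. If $w$ had a pole,
then $df/f$ would lie in $t\,\Olog$ and would have residue zero. Therefore
$w\in\cO$.

Suppose that $w$ vanishes on $D$. Taking residues in \eqref{polar} shows
that $a$ vanishes on $D$, and then \eqref{polar} shows that
$\sum u_i\,dy_i\in t\,\Olog$. So on $D$ we have
$$q=0\quad,\qquad \sum u_iy_i=0\quad,\qquad \sum u_i\,dy_i=0\quad.$$
Renumber so that $y_1=1$. By the first two equations, $u_2,\dots,u_n$ do
not all vanish on $D$ (for $n=1$ this is already a contradiction), and the
rational map
$$\gamma=\Big(y_2,\dots,y_n;\ \big[\textstyle\sum_{i\ge 2}u_i\,dy_i\big]
\Big)\ :\ D\dashrightarrow\Pbb(T^*\Abb^{n-1})$$
determines the map $D\to\{p\}\times\Pbb^{n-1}\times\Pbb^n$. The latter is
finite, because normalization is finite. So the image of $\gamma$ has
dimension $n-1$. But $\gamma$ is isotropic by the third equation, and this
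contradicts Lemma~\ref{isotropic}.
\end{proof}

\subsection{}
We can now compute the number mentioned in the introduction.

\begin{prop}\label{value}
For every $p\in X$ we have $\varepsilon_p([Q])=1$.
\end{prop}

\begin{proof}
By (F3), $[\widetilde Q]$ pushes forward to $[Q|_U]$, so it suffices to
compute $\varepsilon_p([\widetilde Q])$. Write
$[\widetilde Q]=\sum m_D[D]$. By Proposition~\ref{once},
$$\widetilde Q=E+G\quad,$$
where $G$ is a Cartier divisor with no component contained in $E$. For a
component $D$ of $E$, the fiber $D_p$ is $D$ itself. For a component $D$ of
$G$, it is the Cartier divisor $E|_D$. By (F2) and (F3), we have in $A_*E$
$$\sum m_D\,s(D_p,D)=[E]+\frac{E\cdot[G]}{1+E}
=\frac{1+E+G}{1+E}\cap[E]=(1+h)\cap s(E,Z)\quad.$$
The factor $1+h$ cancels the one in the definition of $\varepsilon_p$. By
(F1) applied to the birational map $Z\to U$,
\[
\varepsilon_p([\widetilde Q])=\int s(E,Z)=\int s(p,U)=1\quad.\qedhere
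\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(b)}]
By Proposition~\ref{lagr}, $[Q]=\sum m_W[\Lambda_W]$ for subvarieties
$W\subset X$. The number $\varepsilon_p([Q])$ is $1$ for $p\in X$, by
Proposition~\ref{value}. It is $0$ for $p\notin X$, since the fiber is then
empty. By Lemma~\ref{nash}, this says that
\begin{equation}\label{euler}
\mathbf 1_X=\sum_W(-1)^{n-1-\dim W}\,m_W\Eu_W\quad.
\end{equation}
Applying $\Ch$ gives $\Ch(X)=(-1)^{n-1}\sum m_W[\Lambda_W]=(-1)^{n-1}[Q]$.
\end{proof}

\begin{example}
It matters that $Z$ is the normalization, and not a higher birational
model. For the cusp $f=x_2^2-x_1^3$, the ideal of $Y$ is $(x_1^2,x_2)$. The
fiber $E$ has two components, along which $(x_1,x_2)$ has orders $(1,1)$
and $(1,2)$. The multiplicities of $\widetilde Q$ along them are $2-1=1$
and $3-2=1$, in agreement with Proposition~\ref{once}. A normal crossing
resolution has a third exceptional divisor, with orders $(2,3)$. Along it
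the pull-back of $Q$ has multiplicity $6-3=3$, while the fiber has
multiplicity~$2$.
\end{example}


\section{Segre classes and shadows}\label{classes}

\subsection{}
The Segre classes of \cite{Shadows} are attached to the sheaf
$\cT_XM=TM|_X/\ker dF\cong\cJ_{Y,X}\otimes\cL$. Its Rees and
quasi-symmetric algebras are, by definition, those of $\cJ_{Y,X}$ twisted
by $\cL^{\otimes d}$ in degree $d$. These are the quotients of
$\Sym(TM|_X)$ used in \S\ref{local}, so $\cO(1)$ has class $h$ on both
blow-ups. The Segre classes are obtained by capping the blow-ups with
$\sum h^i$, pushing forward to $X$, and changing the sign in odd
codimension. That is,
\begin{align*}
\sma(X,M)&=\pi_*\big((1+h)^{-1}\cap[\Bl_YX]\big)\quad,\\
\ssm(X,M)&=\pi_*\big((1+h)^{-1}\cap[\qBl_YX]\big)\quad.
\end{align*}

\begin{theorem}[\cite{Shadows}, Theorem~4.7]\label{chern}
The following equalities hold in $A_*X$:
\begin{itemize}
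\item $\cma(X)=c(TM)\cap\sma(X,M)$, for every reduced hypersurface $X$;
\item $\csm(X)=c(TM)\cap\ssm(X,M)$, for every hypersurface $X$.
\end{itemize}
\end{theorem}

\begin{proof}
The first equality follows from Theorem~\ref{main}\,(a) and
Lemma~\ref{nash} with $r=1$. For the second, apply $c_*$ to \eqref{euler}
and use Lemma~\ref{nash}. The signs cancel, leaving
\[
\csm(X)=\sum_W m_W\,c(TM)\cap\pi_*\big((1+h)^{-1}\cap[\Lambda_W]\big)
=c(TM)\cap\ssm(X,M)\ .\qedhere
\]
\end{proof}

\subsection{}
A class $C\in A_{n-1}(\Pbb(T^*M)|_X)$ has a unique expression
$C=\sum_{j=0}^{n-1}h^j\cap\pi^*C_j$ with $C_j\in A_jX$ (\cite{Ful},
Theorem~3.3). Its {\em shadow\/} is $\sum C_j$. A check on a class will
denote a change of sign in odd dimension.

\begin{corol}[\cite{Shadows}, Theorem~4.4]\label{shadow}
The cycle $[\qBl_YX]$ has shadow $(-1)^{n-1}\check c_{\mathrm{SM}}(X)$. If
$X$ is reduced, $[\Bl_YX]$ has shadow
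$(-1)^{n-1}\check c_{\mathrm{Ma}}(X)$.
\end{corol}

\begin{proof}
The series $h^j(1+h)^{-1}$ and $(-1)^j(1+h)^{-1}$ differ by a polynomial of
degree less than $j\le n-1$. So (F4), with $N=TM|_X$, gives
$$c(TM)\cap\pi_*\big((1+h)^{-1}\cap C\big)=\sum_j(-1)^{n-1-j}C_j\quad.$$
Take $C=[\qBl_YX]$ or $C=[\Bl_YX]$, and compare with Theorem~\ref{chern}.
\end{proof}


\end{document}
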